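\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Lower Bound of 22 for $3\times3$ Matrix Multiplication over $\mathbb{Z}$, Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Lower Bound of 22 Without a Computer}
\institute{}
\maketitle

\begin{abstract}
Strassen's $2\times2$ algorithm multiplies $n\times n$ matrices with about $n^{2.807}$ multiplications.
A recursive $3\times3$ algorithm would be faster if it used at most 21 multiplications.
Rudich and Rousseau proved that no such algorithm with integer constants exists.
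Their proof bounds 496 subproblems in about a million lines of Lean.

We prove the same theorem by hand, using only linear algebra over $\F$.
The proof counts the products of an algorithm that are nonzero on an input of rank one.
With 21 products, Sylvester's rank inequality and the substitution method rule out every even count below 14, and averaging shows that such a count must occur.
There is no search, no certificate, and no appeal to an earlier lower bound.
\end{abstract}

\section{Introduction}

The usual formula for the product of two $n\times n$ matrices takes $n^3$ multiplications.
Strassen lowered the exponent to $\log_2 7\approx2.807$ with a seven-product $2\times2$ algorithm that stays correct when its entries are blocks~\cite{strassen}.
A $3\times3$ algorithm of this kind with $r$ products gives the exponent $\log_3 r$, so it needs $r\le21$ to do better.
Laderman's algorithm has $r=23$~\cite{laderman}.

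Lower bounds are usually stated for the \emph{rank}, the least number of products in a bilinear algorithm.
Hopcroft and Kerr observed that a bound on the rank over the two-element field $\F$ applies to all block algorithms with integer constants~\cite{hk}.
In 2003, Bl\"aser proved that the rank is at least 19 over every field~\cite{blaser}.
The bound over $\F$ then rose quickly in 2026.
Wang reached 20 in March by bounding a table of 496 restricted problems~\cite{wang20}.
Wang~\cite{wang21} and Yang et al.~\cite{yang21} reached 21 in September.
In October, Rudich and Rousseau reached 22 by improving 252 entries of the table~\cite{rr}, and Tomar built on their table to show that the rank is exactly 23~\cite{tomar}.
All of these 2026 proofs depend on machine computation.
A December preprint, whose full text we have not been able to consult, also announces an optimality result over $\mathbb{Z}$~\cite{optimal}.
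We know of no earlier proof by hand of any bound above 19.

This paper gives such a proof for 22, the bound that rules out an improvement on Strassen.
It contributes
(1) two opposing estimates, for each input of rank one, on the other inputs that share no product with it;
(2) a parity argument that turns these estimates into a contradiction for 21 products; and
(3) short proofs of the few restricted ranks that are needed, all for spaces of $2\times3$ matrices.
We do not reprove the bound of 23.

\section{Background}

\subsection{Decompositions}

Let $M$ be the space of $3\times3$ matrices over $\F$.
A \emph{decomposition} with $r$ \emph{terms} is a list of linear forms $a_t,b_t,c_t$ on $M$ such that
\begin{equation}\label{eq:dec}
\tr(XYZ)=\sum_{t=1}^{r}a_t(X)\,b_t(Y)\,c_t(Z)\qquad\text{for all }X,Y,Z\in M.
\end{equation}
If one form of a term is zero, we take all three to be zero.
Such terms are allowed, so a decomposition can be padded to any greater length.

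We call the places of $X$, $Y$ and $Z$ the first, second and third \emph{position}.
The trace is unchanged by a cyclic shift of the positions, by $(X,Y,Z)\mapsto(X\T,Z\T,Y\T)$, and by a change of basis in the index shared by two positions.
Every statement below therefore holds with the positions permuted, and we use this freely.

\subsection{Words, Lines and Planes}

A \emph{word} is a nonzero matrix placed in one of the positions.
The \emph{support} of a word $X$ in the first position is $\supp X=\{t:a_t(X)=1\}$, and likewise for the other positions.
The support of a subspace is the union of the supports of its words.
In both cases the \emph{weight}, $\wt$, is the size of the support, and a term outside the support is said to \emph{vanish} on the word or subspace.
For a set $S$ of terms, $\cX(S)$, $\cY(S)$ and $\cZ(S)$ are the largest subspaces in the three positions on which all terms of $S$ vanish.

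Fixing a word of rank $\rho$ in \eqref{eq:dec} leaves a bilinear form of rank $3\rho$, so the word has weight at least $3\rho$.
A nonzero linear form equals 1 on half of its domain, so a subspace $\Lambda$ of dimension $e$ satisfies
\begin{equation}\label{eq:sum}
\sum_{X\in\Lambda}\wt X=2^{e-1}\wt\Lambda .
\end{equation}
A word is \emph{even} or \emph{odd} according to its weight.
Parity is a linear function of the word.

For nonzero $u,x\in\F^3$, put
\[
P_x=\{ux\T:u\in\F^3\},\qquad Q_u=\{ux\T:x\in\F^3\},\qquad H_x=\{Y\in M:x\T Y=0\}.
\]
Using projective names, we call the three-dimensional spaces $P_x$ and $Q_u$ \emph{planes}, and their two-dimensional subspaces \emph{lines}.
A subspace whose words all have rank one lies in a plane.
Every line contains an even word, and every plane contains an \emph{even line}, one whose three words are even.

The space $H_x$ is a copy of the $2\times3$ matrices.
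Its words of rank one are covered by the three planes $Q_v$ with $x\T v=0$.

Finally, we use \emph{Sylvester's inequality}: a bilinear form $\sum_{t\in S}f_t\otimes g_t$ has rank at least $\dim\langle f_t\rangle+\dim\langle g_t\rangle-|S|$.

\section{What Is Claimed and How to Check It}

We use the model of~\cite{rr}.
A \emph{program} is a list of steps.
A step loads an entry of one of the two inputs, adds or subtracts two earlier values, scales one by an integer, multiplies two, or writes one to an entry of the output.
Any undefined value is 0.
The program \emph{works on blocks} if, for every $m$, it correctly multiplies $3\times3$ matrices whose entries are real $m\times m$ matrices.

\begin{theorem}\label{thm:main}
Every program that works on blocks has at least 22 multiplication steps.
\end{theorem}

This is the main theorem of~\cite{rr}, and we deduce it from the following.

\begin{theorem}\label{thm:rank}
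There is no decomposition with 21 terms.
\end{theorem}

The proof has three parts.
Section~\ref{sec:programs} reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:rank}.
It also shows that if a word $X$ of rank one has support $S$, then $\cY(S)$ and $\cZ(S)$ have total dimension at least $15-|S|$.
Section~\ref{sec:restricted} supplies the opposite estimate: the terms outside $S$ must multiply by every matrix of $\cY(S)$, so this space cannot be large.
Section~\ref{sec:weights} compares the two.
When $|S|$ is even, $15-|S|$ is odd, and one of the two spaces must take more than half of it.
This excludes the weights 6, 8, 10, 4 and 12, in that order, and a final count excludes 21 terms.

Every step is written out below and can be checked with pencil and paper.
The proof has not been formalized.

\section{Programs and Decompositions}
\label{sec:programs}

\subsection{Programs}

\begin{fact}\label{f:program}
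A program that works on blocks and has $r$ multiplication steps yields a decomposition with $r$ terms.
\end{fact}

\begin{proof}
Let $X$ and $Y$ be real $3\times3$ matrices.
Run the program on the blocks $X_{ij}E_{12}$ and $Y_{ij}E_{23}$, where the $E_{ij}$ are the $3\times3$ matrix units.
By induction, each value has the form $f(X)E_{12}+g(Y)E_{23}+hE_{13}$, where $f$ and $g$ are integer linear forms determined by the step.
The product of two such values is $f(X)g'(Y)E_{13}$.
So each multiplication creates one product of linear forms, and each $h$ is a fixed integer combination of these $r$ products.
Output $(i,k)$ equals $(XY)_{ik}E_{13}$, so $(XY)_{ik}$ is such a combination, as an identity of integer polynomials.
Multiply by $Z_{ki}$, sum over $i$ and $k$, and reduce modulo 2.\qed
\end{proof}

By padding, Theorem~\ref{thm:rank} now implies Theorem~\ref{thm:main}.

\subsection{Decompositions}

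\begin{fact}\label{f:count}
Let $\Lambda\ne0$ be a subspace in the first position with support $S$, and let the rows of its matrices span a space of dimension $\rho$.
Then $XY=0$ and $ZX=0$ for all $X\in\Lambda$, $Y\in\cY(S)$ and $Z\in\cZ(S)$, and
\[
\dim\cY(S)+\dim\cZ(S)\ge18-3\rho-|S|.
\]
\end{fact}

\begin{proof}
If $X\in\Lambda$ and $Y\in\cY(S)$, then every term of \eqref{eq:dec} is zero for every $Z$, so $XY=0$.
The same argument gives $ZX=0$.

The bilinear form $(Y,X\otimes Z)\mapsto\tr(XYZ)$ on $M\times(\Lambda\otimes M)$ has rank $3\rho$.
Let $\tau$ be the dimension of the span of the tensors $a_t|_\Lambda\otimes c_t$ with $t\in S$.
Sylvester's inequality gives
\begin{equation}\label{eq:tau}
3\rho\ge\bigl(9-\dim\cY(S)\bigr)+\tau-|S|.
\end{equation}
Terms of $S$ with independent $c_t$ give independent tensors, so $\tau\ge9-\dim\cZ(S)$.\qed
\end{proof}

In particular, if $\Lambda\subseteq P_x$, then $\cY(S)\subseteq H_x$ and the two dimensions add up to at least $15-|S|$.

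\section{Restricted Problems}
\label{sec:restricted}

Let $V$ be a subspace of $H_x$, viewed as a space of $2\times3$ matrices.
A \emph{decomposition for $V$} satisfies \eqref{eq:dec} for all $X,Z\in M$ and $Y\in V$, and $R(V)$ is its least possible number of terms.
Discarding the terms that vanish on a subspace of $V$ leaves a decomposition for that subspace.
Equation \eqref{eq:sum} and the bound $3\rho$ on weights still hold for words of $V$.

For $w\ne0$, write $V_w=\{Y\in V:Yw=0\}$.
We call $(H_x)_w$ a \emph{square}; it is a copy of the $2\times2$ matrices.
We call $V$ \emph{wide} if it lies in no square.
Then $VZ=0$ only for $Z=0$, so the $c_t$ of any decomposition for $V$ span all nine dimensions, and $R(V)\ge9$.
If $V$ has $n_1$ words of rank one and $n_2$ of rank two, counting kernel vectors gives
\begin{equation}\label{eq:kernels}
\sum_{w\ne0}\bigl(|V_w|-1\bigr)=3n_1+n_2 .
\end{equation}

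\subsection{Deleting Terms}

Whenever $x$ is fixed, define $y_t\in\F^3$ by $a_t(ux\T)=u\T y_t$.

\begin{fact}\label{f:delete}
Take a decomposition for $V\subseteq H_x$.
\begin{enumerate}
\item[(a)] Terms with linearly independent $y_t$ can be deleted, changing only the forms $a_t$ of the other terms.
\item[(b)] If $Vw=0$, terms whose $c_t$ are linearly independent on $Q_w$ can be deleted, changing only the forms $c_t$ of the other terms.
\item[(c)] If $c_t\ne0$ and $y_t$ is outside the span of the other $y_s$, then $b_t$ is zero on $V$.
\item[(d)] If $V$ is wide, then $R(V)\ge R(V_w)+3$ for every $w\ne0$.
\end{enumerate}
\end{fact}

\begin{proof}
For $Y\in V$, adding an element of $P_x$ to $X$ does not change $\tr(XYZ)$.
By independence we can choose this element, linearly in $X$, so that the selected $a_t$ become zero.
This proves (a), and (b) follows by adding elements of $Q_w$ to $Z$.
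For (c), take $X\in P_x$ on which $a_t$ alone is nonzero; then $b_t(Y)c_t(Z)=0$ for all $Y\in V$ and all $Z$.
For (d), three of the $c_t$ are independent on $Q_w$, so restrict to $V_w$ and apply (b).\qed
\end{proof}

\subsection{The Bounds We Need}

\begin{fact}\label{f:pair}
If $V$ contains two words of rank two, then $R(V)\ge9$.
Hence $R(V)\ge12$ if $V$ is wide and some $V_w$ contains two words of rank two.
\end{fact}

\begin{proof}
The second statement follows from the first by Fact~\ref{f:delete}(d).
For the first, we may assume that $V$ is spanned by the two words $Y_1,Y_2$ and is not wide.
Dropping irrelevant entries, $Y_1$ and $Y_2$ are invertible $2\times2$ matrices, $X$ is $3\times2$ and $Z$ is $2\times3$.
If $Y_0=Y_1+Y_2$ has rank two, all three weights are at least 6, and \eqref{eq:sum} gives 9 terms.
Otherwise, change bases so that $Y_1=I$ and $Y_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

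Let $S=\supp Y_0$, and let $\cX=\cX(S)$ and $\cZ=\cZ(S)$ have dimensions $p$ and $q$ inside the two six-dimensional spaces.
Sylvester's inequality gives $|S|\ge9-p-q$.
Each $X\in\cX$ has zero first column and each $Z\in\cZ$ has zero second row, so $XZ=0$ for such a pair.
The form $\sum_{t\notin S}a_t(X)b_t(Y_1)c_t(Z)$ agrees with the nondegenerate form $\tr(XZ)$ whenever $X\in\cX$ or $Z\in\cZ$.
In bases starting with bases of $\cX$ and $\cZ$, its matrix is therefore $\left(\begin{smallmatrix}0&F\\G&*\end{smallmatrix}\right)$, where $F$ has rank $p$ and $G$ has rank $q$.
So at least $p+q$ terms lie outside $S$.\qed
\end{proof}

\begin{fact}\label{f:ranks}
A square has $R\ge11$.
Every other $V\subseteq H_x$ of dimension $e\ge3$ has $R(V)\ge\Psi(e)$, where
\[
\Psi(3)=9,\qquad\Psi(4)=12,\qquad\Psi(5)=14,\qquad\Psi(6)=15 .
\]
\end{fact}

\begin{proof}
\textbf{(1) Dimension 3, and squares.}
Each of the nine $2\times2$ matrices of rank one is the sum of exactly one pair of invertible matrices.
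Every hyperplane of a square contains one of these nine pairs.
Indeed, up to a change of bases it is given by $Y_{22}=0$ or by $Y_{12}=Y_{21}$, and both contain $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$.
So a space of dimension 3 is wide or contains such a pair, and has $R\ge9$.
In a decomposition for a square with $r$ terms, every term vanishes on some pair, while at most $r-9$ terms vanish on any one pair.
Thus $r\le9(r-9)$, and $r\ge11$.

\smallskip\noindent\textbf{(2) Dimension 4.}
Here $V$ is wide and each $V_w$ has dimension 2 or 3.
If one has dimension 3, it contains two words of rank two by (1).
Otherwise \eqref{eq:kernels} gives $3n_1+n_2=21$.
Since $n_1+n_2=15$, we get $n_2=12$, and two of these words lie in the same one of the seven spaces $V_w$.
In both cases Fact~\ref{f:pair} gives $R(V)\ge12$.

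\smallskip\noindent\textbf{(3) An auxiliary bound: if $\dim V=3$ and $n_1\le2$, then $R(V)\ge12$.}
The two hyperplanes in (1) have five and three words of rank one, so $V$ is wide.
Each $V_w$ has dimension 1 or 2, and by \eqref{eq:kernels} exactly $n_1$ of them have dimension 2.
If $n_1=2$, the sum of the two words of rank one has rank two, so only one $V_w$ contains both.
Hence for $n_1>0$ some $V_w$ has two words of rank two, and Fact~\ref{f:pair} applies.

If $n_1=0$, the seven words have seven different kernels.
Suppose there are at most 11 terms.
The weights are at least 6 and add up to at most 44, and the number of odd ones is 0 or 4.
So at least six words have weight 6.
As $6\cdot6>3\cdot11$, some term lies in the supports of four of them.
For a word $Y$ of weight 6 with $Yw=0$, the six forms $c_t$ of its support are a basis of the space of forms $Z\mapsto\tr(XYZ)$.
They are therefore nonzero, and they are zero on $Q_w$.
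But four different planes $Q_w$ span $M$, a contradiction.

\smallskip\noindent\textbf{(4) Dimension 5.}
Up to a change of bases, $V$ is given by $Y_{23}=0$ or by $Y_{12}=Y_{21}$.
In the first case it contains a square, and Fact~\ref{f:delete}(d) gives $11+3$.

In the second case it contains no square.
Let $v_1,v_2,v_3$ be the nonzero vectors of $\F^2$, and put $E_i=(v_iv_i\T\mid0)$ and $F_i=(0\mid v_i)$.
The words of rank one are the $E_i$, $F_i$ and $E_i+F_i$.
They span $V$, and $F_1+F_2+F_3=0$.
Suppose there are at most 13 terms.
By (2), no two have the same nonzero form $b_t$ on $V$.
Say that a term has \emph{type $i$} if $b_t$ is 0 on $F_i$ and 1 on the other two $F_j$.
At least two types occur, because each $F_i$ has nonempty support.
At least six terms have a type, because their $a_t$ must span the six-dimensional space generated by the forms $X\mapsto\tr(XF_iZ)$.

Let terms $s$ and $t$ have types $i\ne j$, and let $k$ be the third index.
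The common kernel of $b_s$ and $b_t$ has dimension 3 and $R\le11$, so by (3) it has three words of rank one.
It contains no $F_l$, so it contains $E_l$ or $E_l+F_l$ for each $l$.
Taking $l=i$ and $l=k$ gives $b_s(E_i)=0$ and $b_s(E_k)=b_t(E_k)$.
So if two types occur, each has at most two terms, and if three occur, each has one.
Either way fewer than six terms have a type, a contradiction.

\smallskip\noindent\textbf{(5) Dimension 6.}
Restrict to the kernel of a nonzero $b_t$ and use (4).\qed
\end{proof}

\section{The Weights of Words of Rank One}
\label{sec:weights}

From now on, suppose that we have a decomposition with 21 terms.

\subsection{Comparing the Two Estimates}

\begin{fact}\label{f:main}
(a) If $O$ is the support of $P_x$, then $|O|\ge12$.
If $|O|\le13$, then $\dim\cY(O)=15-|O|$.

\noindent(b) Let $S$ be the support of a nonzero subspace of $P_x$.
Put $e=\dim\cY(S)$ and $d=\dim\langle y_t:t\notin S\rangle$.
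If $e\ge3$, then
\begin{equation}\label{eq:main}
21-|S|\ge\Psi(e)+d .
\end{equation}
\end{fact}

\begin{proof}
(a) By Fact~\ref{f:count}, $\cZ(O)=0$ and $z=\dim\cY(O)\ge15-|O|$.
So $R(\cY(O))\le21-|O|\le6+z$.
Fact~\ref{f:ranks} excludes $z\ge4$, and it excludes $z=3$ when $|O|=13$.

(b) The terms outside $S$ form a decomposition for $\cY(S)$, from which we delete $d$ terms by Fact~\ref{f:delete}(a).
This suffices unless $\cY(S)$ is a square $(H_x)_w$.
In that case at least 11 terms remain.
By (a) at most nine vanish on $Q_w$, so Fact~\ref{f:delete}(b) deletes one more.\qed
\end{proof}

For a word $X$ of rank one, put $\beta(X)=\dim\cY(\supp X)$ and $\gamma(X)=\dim\cZ(\supp X)$.
Both are at most 6, and transposition exchanges them.
We say that $X$ \emph{splits} if it is the sum of two words $X_1,X_2$ of rank one with disjoint supports.
The three words then form a line with the same support as $X$.
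By symmetry we may take this line inside $P_x$, and intersecting two subspaces of $H_x$ gives
\begin{equation}\label{eq:split}
\beta(X)\ge\beta(X_1)+\beta(X_2)-6 .
\end{equation}

\begin{fact}\label{f:table}
Let $X$ be a word of rank one and weight $n$ that does not split.
Then $n\ne6,8$.
If $n\in\{3,5,7,9\}$, then $\beta=\gamma=(15-n)/2$.
If $n=4$, then $\beta,\gamma\ge5$.
If $n=4$, $10$ or $12$, then $\max(\beta,\gamma)=6$, $3$ or $2$, respectively.
\end{fact}

\begin{proof}
Let $X\in P_x$.
No other word of $P_x$ has its support inside that of $X$, so $d=2$ in \eqref{eq:main}.
Hence $\beta$ is at most 5 for $n=5$, at most 4 for $n=6,7$, at most 3 for $n=8,9,10$, and at most 2 for $n\ge11$.
The same holds for $\gamma$.
Compare this with $\beta+\gamma\ge15-n$.\qed
\end{proof}

\subsection{Lines and Planes}

To apply Fact~\ref{f:table}, we must show that light words do not split.

\begin{fact}\label{f:eight}
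Every line has weight at least 8.
If a line in $P_x$ has support $S$ with $|S|=8$, then $\cZ(S)$ is a plane $P_y$, and $\cY(S)$ is wide of dimension 4.
\end{fact}

\begin{proof}
Let a line in $P_x$ have support $S$ with $|S|\le8$.
By Fact~\ref{f:count}, $\cZ(S)$ lies in a plane $P_y$, so $e=\dim\cY(S)\ge12-|S|\ge4$.
Since $\wt P_x\ge12$, we have $d\ge1$, and so $\Psi(e)+1\le21-|S|\le9+e$.
This forces $e=4$ and $|S|=8$, and then $\dim\cZ(S)=3$.
In particular, words of rank one and weight at most 7 do not split, and none has weight 6.

Suppose that $\cY(S)$ is a square $(H_x)_w$.
At least four of the 13 terms outside $S$ have $y_t\ne0$.
If two of the 13 had independent $c_t$ on $Q_w$, we could delete these two and then one with $y_t\ne0$, leaving only 10 terms for a square.
So some line in $Q_w$, in the third position, has its support inside $S$.

The weights on the original line add up to 16 and none is 6.
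Its two lightest words $X_1=u_1x\T$ and $X_2$ therefore have $\wt X_1\le4$ and $\wt X_2\le5$, and their supports cover $S$.
By Fact~\ref{f:table}, $\beta(X_2)\ge5$.
So there is a word $Y\in H_x$ outside the square whose support avoids $\supp X_2$.
Its support must meet $\supp X_1$, so $\beta(X_1)<6$, and hence $\gamma(X_1)=6$.
Choose a word $Z=wu\T$ on the line in $Q_w$ with $u\T u_1=0$.
Since $Zu_1=0$ and $\gamma(X_1)=6$, its support lies in $S\setminus\supp X_1\subseteq\supp X_2$.
Thus $Y$ and $Z$ have disjoint supports, although $YZ=(Yw)u\T\ne0$.
This contradicts Fact~\ref{f:count}.\qed
\end{proof}

\begin{fact}\label{f:planes}
Every line has weight at least 9, and every plane has weight at least 14.
Hence no word of rank one has weight 6 or 8.
\end{fact}

\begin{proof}
Suppose that $P_x$ has support $O$ with $|O|\le13$, and let $N$ be the complement of $O$.
We show that $P_x$ contains a line of weight 8, and that
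\begin{equation}\label{eq:far}
\dim\cZ(N)\le11-|N| .
\end{equation}
Put $z=\dim\cY(O)$.
By Fact~\ref{f:main}(a), $z\in\{2,3\}$ and $|N|=6+z$.

\smallskip\noindent\textbf{(1) The terms of $O$ fall into independent classes.}
For $y\ne0$, let $O_y=\{t:y_t=y\}$ and $\Gamma_y=\langle c_t:t\in O_y\rangle$.
Put $g_y=\dim\Gamma_y$ and $k_y=|O_y|-g_y$.
The line $\Lambda_y=\{ux\T:u\T y=0\}$ has support $O\setminus O_y$.

By \eqref{eq:tau}, the tensors $y_t\otimes c_t$ span at most nine dimensions.
Choose terms whose $c_t$ form a basis of $\Gamma_y$, from $O_y$, and terms whose $c_t$ form a basis of $\sum_{y'\ne y}\Gamma_{y'}$, from $O\setminus O_y$.
Together their tensors are independent, as one sees by first reducing the factor $y_t$ modulo $y$.
Since $\cZ(O)=0$, the $\Gamma_y$ span nine dimensions, so their sum is direct.
It follows that $\cZ(O\setminus O_y)$ has dimension $g_y$.
It lies in $P_y$ by Fact~\ref{f:count}, so $g_y\le3$.

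For $Y\in H_x$ we have $\sum_{t\in O}b_t(Y)\,y_t\otimes c_t=0$, and directness gives $\sum_{t\in O_y}b_t(Y)c_t=0$ for each $y$.
So $Y\mapsto(b_t(Y))_{t\in O}$ maps $H_x$ into the direct sum of the spaces of linear relations within the classes.
That sum has dimension $\sum k_y=|O|-9=6-z$, and the kernel has dimension $z$, so the map is onto.
Thus the support $S$ of any nonzero subspace of $P_x$ satisfies
\begin{equation}\label{eq:classes}
\dim\cY(S)=z+\sum_{y:\,O_y\cap S=\emptyset}k_y .
\end{equation}

\noindent\textbf{(2) Some $y$ has $z+k_y\ge4$.}
Otherwise $z=2$, and exactly four vectors have $k_y=1$.
Pick one of them, $y$, so that each two-dimensional subspace through $y$ contains exactly one of the others.
(If three of the four add up to zero, pick the fourth; otherwise pick any.)
Each word of $\Lambda_y$ then has $\beta=4$ by \eqref{eq:classes}, and $d=2$.
Its weight is at most 7 by \eqref{eq:main}, and so exactly 7 by Fact~\ref{f:table}.
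But a line contains an even word.

\smallskip\noindent\textbf{(3) Every such $y$ gives a line of weight 8.}
With $e=z+k_y$, inequality \eqref{eq:main} for $\Lambda_y$ gives
\[
\Psi(e)+1\le|N|+|O_y|=6+e+g_y\le9+e .
\]
So $e=4$, $g_y=3$ and $\wt\Lambda_y=8$.

\smallskip\noindent\textbf{(4) Inequality \eqref{eq:far} holds.}
For $y$ as in (3), the space $\cY(O\setminus O_y)$ is wide by Fact~\ref{f:eight}, and its support lies in $N\cup O_y$.
Hence $\cZ(N\cup O_y)=0$ and $\dim\cZ(N)\le g_y=3$.
This is \eqref{eq:far} when $z=2$.

Suppose that $z=3$ and $\dim\cZ(N)=3$.
Every matrix of $\cY(O)$ annihilates every matrix of $\cZ(N)$.
A three-dimensional space of $2\times3$ matrices has at most one nonzero common kernel vector, so $\cZ(N)=Q_w$ for some $w$.
By (3), each nonzero $k_y$ equals 1, so there is a second vector $y'$ as in (3).
Then $\cZ(O\setminus O_{y'})=P_{y'}$, so $wy'^{\mathsf T}\in\cZ(N\cup O_y)$, a contradiction.

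\smallskip\noindent\textbf{(5) Conclusion.}
Suppose that a line in some $P_x$ has support $S$ with $|S|=8$.
By Fact~\ref{f:eight}, $\cZ(S)$ is a plane $P_y$, and the set $N'$ of terms that vanish on it contains $S$.
So this plane has weight at most 13.
Applying \eqref{eq:far} to it after a cyclic shift gives $\dim\cY(N')\le11-|N'|$.
But
\[
\dim\cY(N')\ge\dim\cY(S)-|N'\setminus S|=12-|N'| .
\]
So no line has weight 8, and by (2) and (3) no plane has weight at most 13.
Words of weight at most 8 cannot split, and Fact~\ref{f:table} gives the last statement.\qed
\end{proof}

\subsection{Weights 10 and 4}

\begin{fact}\label{f:few}
Each position has at most two words of rank one and weight 4.
In each position, at most one plane $P_x$ and at most one plane $Q_u$ have weight 14.
\end{fact}

\begin{proof}
At most one word of rank one and weight 4 has $\beta=6$.
Indeed, suppose that $ux\T$ and $u'x'^{\mathsf T}$ are two.
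If $x=x'$, they span a line of weight at most 8.
If $x\ne x'$, their supports are disjoint, since a common term would have $b_t=0$ on $H_x+H_{x'}=M$.
Eight terms then vanish on the plane $H_x\cap H_{x'}$.
Both cases contradict Fact~\ref{f:planes}.
Likewise at most one has $\gamma=6$, and the first statement follows from Fact~\ref{f:table}.

For the second, it is enough to show that a plane $P_x$ of weight 14 contains a word of weight 4 with $\gamma=6$.
The weights on an even line of $P_x$ add up to at most 28.
So one of its words, $X_0$, has weight at most 8, and therefore 4.
The weights of the three lines of $P_x$ through $X_0$ add up to $3\cdot4+2\cdot10=32$, so one line has weight $L\le10$.
Its other two words have total weight $2L-4\le16$.
One of them, $X_1$, thus has weight at most 7, and $\beta(X_1)\ge4$.
If $\beta(X_0)=6$, the support $S$ of this line has $\cY(S)=\cY(\supp X_1)$, and \eqref{eq:main} gives $21-L\ge13$.
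This contradicts $L\ge9$, so $\gamma(X_0)=6$.\qed
\end{proof}

\begin{fact}\label{f:ten}
No word of rank one has weight 10.
\end{fact}

\begin{proof}
Let $X\in P_x$ have weight 10.
If it splits, the parts have weights 3 and 7, or 5 and 5.
Then \eqref{eq:split} gives $\beta\ge4$, contrary to \eqref{eq:main}.
So $X$ does not split, and we may assume that $V=\cY(\supp X)$ has dimension 3.

From the 11 terms outside $\supp X$, delete any two with independent $y_t$, and call the remaining set $T$.
It gives a decomposition for $V$ with nine terms, so no further term can be deleted.
At most seven terms vanish on any $Q_w$, so Fact~\ref{f:delete}(b) shows that $V$ is wide.
The $c_t$ with $t\in T$ are thus a basis of the dual of $M$.
Let $Z_t$ be the dual basis.
Putting $Z=Z_t$ in this decomposition gives
\begin{equation}\label{eq:dual}
YZ_t=b_t(Y)D_t\qquad(Y\in V,\ t\in T)
\end{equation}
for fixed matrices $D_t$, which are nonzero because $V$ is wide.

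Choose three terms of $T$ whose $b_t$ are independent on $V$, and let $Y_1,Y_2,Y_3$ be the dual basis of $V$.
By \eqref{eq:dual}, the $i$th of the three matrices $Z_t$ has a column $w_i$ with $Y_iw_i\ne0$ and $Y_jw_i=0$ for $j\ne i$.
The $w_i$ are independent, so we may take them to be the standard basis $e_i$.
Then $Y_i=v_ie_i\T$ for some $v_i\ne0$, and $v_i$ times row $i$ of $Z_t$ equals $b_t(Y_i)D_t$.
Hence row $i$ of $Z_t$ is nonzero exactly when $t\in\supp Y_i$, and rows $i$ and $j$ can both be nonzero only if $v_i=v_j$.

If all $v_i$ are equal, $V$ is a plane of weight at most 11.
If, say, $v_1=v_2\ne v_3$, then six of the $Z_t$ lie in rows 1 and 2 and three lie in row 3, so the line $\langle Y_1,Y_2\rangle$ has weight at most $6+2$.
Fact~\ref{f:planes} excludes both cases.
So the $v_i$ are distinct, and each $Z_t$ has a single nonzero row.
Therefore each $t\in T$ lies in exactly one of the sets $G_i=\supp Y_i$, and then $c_t$ depends only on row $i$ of $Z$.

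The $Y_i$ are the only words of rank one in $V$, so neither they nor the $w_i$ depend on the pair we deleted.
A term that belongs to every deletable pair has $y_t$ outside the span of the others, and lies in no $G_i$ by Fact~\ref{f:delete}(c).
So the $G_i$ are disjoint, and $c_t$ depends only on row $i$ for every $t\in G_i$.

The terms of $G_i$ thus vanish on $Q_{e_j}$, in the third position, whenever $j\ne i$.
By Fact~\ref{f:planes}, any two of the $G_i$ have at most seven terms together.
Up to order, their sizes are $(4,3,3)$ or $(3,3,3)$.
In the first case $Q_{e_2}$ and $Q_{e_3}$ both have weight 14, contrary to Fact~\ref{f:few}.
In the second, Fact~\ref{f:table} gives $\cX(G_i)=\{X:Xv_i=0\}$, which contains $P_x$ because $x\T v_i=0$.
So nine terms vanish on $P_x$, contrary to Fact~\ref{f:planes}.\qed
\end{proof}

\begin{fact}\label{f:four}
No word of rank one has weight 4.
\end{fact}

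\begin{proof}
We may assume that such a word lies in $P_x$ and has $\beta=6$, so that four terms vanish on $H_x$.
Each of the three planes in $H_x$ then has an even line whose weights add up to at most 34.
Each plane thus contains an even word of weight at most 10, and therefore 4.
These three words contradict Fact~\ref{f:few}.\qed
\end{proof}

\subsection{Weight 12}

Every even word of rank one now has weight at least 12.
This has three consequences.

\textbf{(A)} Every line has weight at least 12.

\textbf{(B)} Every even line has weight at least 18, by \eqref{eq:sum}.
So at most three terms vanish on any plane.

\textbf{(C)} If a word $Y$ of rank two has support $S$, then $|S|\ge8$, and equality gives $\dim\cX(S)=2$.
Indeed, by Fact~\ref{f:count} the spaces $\cX(S)$ and $\cZ(S)$ lie in planes and have total dimension at least $12-|S|$.
Since $|S|\ge6$, each has dimension at most 2 by (B).

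\begin{fact}\label{f:twelve}
No word of rank one has weight 12.
\end{fact}

\begin{proof}
Let $X\in P_x$ have weight 12.
If it splits, the parts are odd, and by (A) they do not split.
Then \eqref{eq:split} gives $\beta\ge3$, while $d\ge1$ by (B), contrary to \eqref{eq:main}.
So $X$ does not split, and $\max(\beta,\gamma)=2$.

\smallskip\noindent\textbf{(1) If $\beta(X)=2$, then $V=\cY(\supp X)$ has words of rank one with weights 3 and 5.}
Nine terms lie outside $\supp X$ and $d=2$, so $R(V)\le7$.
By Fact~\ref{f:pair}, $V$ has at most one word of rank two, and by (A) it is not a line.
So it has two words of rank one, both odd, and their sum $Y$ has rank two and is even.
By (C), $\wt Y=8$ and $\cX(\supp Y)$ is a line in $P_x$.
The $y_t$ with $t\in\supp Y$ thus span one dimension, and the $y_t$ of the ninth term lies outside their span.
That term vanishes on $V$ by Fact~\ref{f:delete}(c).
So $\wt V=8$, and by \eqref{eq:sum} the two odd weights add up to 8.
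They are 3 and 5.

\smallskip\noindent\textbf{(2) There is no word of weight 3.}
Let $vw\T$ be one in the second position, with support $G$.
By Fact~\ref{f:table}, $\cX(G)=\{X:Xv=0\}$, so $a_t(X)=p_t\T Xv$ for $t\in G$ and some vectors $p_t$.

The third position then has no word of weight 3.
The three terms of such a word would have $a_t(X)=u\T Xq_t$ with independent $q_t$.
One of them has $q_t\ne v$ and so is not in $G$.
For $x'\ne0$ orthogonal to $v$ and $q_t$, four terms would vanish on $P_{x'}$, contrary to (B).

Now choose $x\ne0$ with $x\T v=0$.
The terms of $G$ vanish on $P_x$.
An even line of $P_x$ therefore has the other 18 terms as its support, and its three words all have weight 12.
None has $\gamma=2$, since (1) would then give a word of weight 3 in the third position.
So each has $\beta=2$, and (1) gives for each a word of rank one and weight 5 in $H_x$ that avoids its support.
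These three words are distinct, because a word that avoids two of the supports has its support inside $G$.
Together with $vw\T$, we have four words of rank one and weight at most 5 in the three planes of $H_x$.
Two of them span a line of weight at most 10, contrary to (A).

\smallskip
By symmetry, (1) and (2) together exclude weight 12.\qed
\end{proof}

\subsection{From Weights to the Lower Bound}

\begin{proof}[of Theorem~\ref{thm:rank}]
Every even word of rank one now has weight at least 14.
By \eqref{eq:sum}, every even line has weight 21 and consists of three words of weight 14.
So no term vanishes on any plane.
Writing $a_t(X)=\tr(A_tX)$, this says that every $A_t$ is invertible.

It follows that every word $vw\T$ of rank one, say in the second position, has weight at least 7.
Let $S$ be its support.
If $|S|=3$, then $\cX(S)=\{X:Xv=0\}$ contains a plane, which is impossible.
If $|S|=5$, then $\cX(S)$ is a five-dimensional subspace of $\{X:Xv=0\}$.
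The $A_t$ with $t\in S$ then span a space of dimension 4 that contains $Q_v$.
Being invertible, they all lie in $A+Q_v$, where $A$ is one of them.
But $A+vp\T$ is invertible only if $p\T A^{-1}v=0$, so they span at most three dimensions, a contradiction.

The seven weights in a plane $P_x$ add up to 84, and an even line accounts for 42.
One of the other four words, $X$, has weight at most 10, and therefore 7 or 9.
Put $V=\cY(\supp X)\subseteq H_x$.
Its words of rank one have weight at least 7, and by (C) the others have weight at least 8.

If $\wt X=9$, then $\dim V=3$ and $\wt V\le12$.
By \eqref{eq:sum}, its seven weights add up to at most $48<7\cdot7$.

If $\wt X=7$, then $\dim V=4$ and $\wt V\le14$, so its fifteen weights add up to at most 112.
If $V$ contains no line, it has at most three words of rank one, and the sum is at least $3\cdot7+12\cdot8=117$.
If $V$ contains a line, it has a word of rank one and weight at least 14.
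It also has a word of rank two, so the sum is at least $14+8+13\cdot7=113$.

Each case is contradictory.
This proves Theorem~\ref{thm:rank}, and with Fact~\ref{f:program} it proves Theorem~\ref{thm:main}.\qed
\end{proof}

\section{Sources and Contributions}

\subsection{The Literature Used}

The theorem and the program model are those of Rudich and Rousseau~\cite{rr}.
The passage from integer programs to $\F$ is due to Hopcroft and Kerr~\cite{hk}.
Evaluating on nilpotent blocks is a standard way to extract the bilinear part of a program.

Fact~\ref{f:delete} is the substitution method, which goes back to Pan~\cite{pan} and underlies the bounds in~\cite{hk,as,blaser,wang20}.
Reading a bilinear algorithm as a linear code is also classical~\cite{bd,lw}.
Bshouty~\cite{bshouty} and Shpilka~\cite{shpilka} applied it to matrix multiplication over $\F$, and the bound $3\rho$ on weights appears in~\cite{shpilka}.
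Fact~\ref{f:count} is a direct use of Sylvester's inequality.
Related dimension counts at an input of rank one appear in recent work on rectangular formats by J.~Yang~\cite{jyang} and by Tsyganov et al.~\cite{tsyganov}.
They choose the input so that no term vanishes on it, whereas we rely on many terms vanishing.

The values in Fact~\ref{f:ranks} are not new.
Hopcroft and Kerr proved 11 and 15~\cite{hk}, and all of them follow from Wang's table~\cite{wang20,wang21}.
Step (1) of that proof is a covering count of the kind used in~\cite{hk,wang21,yang21}.
We included proofs so that nothing rests on the table.

\subsection{Our Contributions}

To our knowledge, the argument of Section~\ref{sec:weights} is new.
The proofs in~\cite{wang21,yang21,rr,tomar} are organized around how many forms $a_t$ can lie in each subspace, which requires bounds for restricted problems almost as large as the full one.
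Ours moves between all three positions, and the restricted problems it meets are no larger than a $3\times2$ by $2\times3$ product.
Two observations make these small problems sufficient.
Two terms can be deleted at no cost, which is the summand $d$ in \eqref{eq:main}.
And every line contains an even word, for which the lower estimate $15-|S|$ cannot be shared equally.
We do not use the rank-sum lemma of Yang et al.~\cite{yang21}.

\section{Results}

Table~\ref{tab:results} compares three proofs that imply Theorem~\ref{thm:main}.

\begin{table}[!htb]
\centering
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{p{0.17\textwidth}|c|p{0.28\textwidth}|p{0.32\textwidth}}
\hline
proof & bound & restricted problems & machine computation\\
\hline
Rudich and Rousseau~\cite{rr} & 22 & 496 classes, with 252 lower bounds raised & about $10^6$ lines of Lean; 11.1 hours on one core\\
\hline
Tomar~\cite{tomar} & 23 & the table of~\cite{rr}, with 111 lower bounds raised & exhaustive searches, checked in Lean\\
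\hline
this paper & 22 & Facts~\ref{f:pair} and~\ref{f:ranks} & none\\
\hline
\end{tabular}
\caption{What each proof establishes and what it depends on.}
\label{tab:results}
\end{table}

\section{Conclusion}

A recursive $3\times3$ algorithm with integer constants needs at least 22 multiplications.
Its exponent is therefore at least $\log_3 22\approx2.814$, which is worse than Strassen's.
We have shown that this follows from Sylvester's inequality, substitution and parity, in a proof that can be read in full.

With 22 terms, inequality \eqref{eq:main} has one more unit of room, and it no longer excludes the weights 6 and 8.
A proof by hand of the bound 23 would need a further idea.

\end{document}
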